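# A counterexample to Nakamura's conjecture on consecutive patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura conjectured in 2011 that two consecutive permutation patterns with the same avoidance numbers have the same distribution of the number of occurrences. We disprove this with an explicit pair of patterns of length 37, and show that it fails in every length at least 43. More strongly, for every fixed $K$ there are exponentially many patterns of each large length whose distributions are pairwise different but agree on the counts of permutations with $0,1,\dots,K$ occurrences. We also disprove the analogous conjecture of Auli and Elizalde for inversion sequences. The proofs use the cluster method and require no computer calculation.

## 1. Introduction

For a sequence $x$ of distinct reals, let $\operatorname{st}(x)$ be the permutation with the same relative order. An *occurrence* of a pattern $\pi\in\mathfrak S_m$ in a sequence is a string of $m$ adjacent, distinct entries whose standardization is $\pi$. Let $a_{n,k}(\pi)$ be the number of permutations in $\mathfrak S_n$ with exactly $k$ occurrences of $\pi$, and put
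$$A_n^\pi(u)=\sum_k a_{n,k}(\pi)\,u^k .$$
Two patterns are *c-Wilf equivalent* if they have the same $a_{n,0}$ for all $n$. They are *strongly c-Wilf equivalent* if they have the same $a_{n,k}$ for all $n$ and $k$.

**Conjecture** (Nakamura [N, Conjecture 5.6]). *Any two c-Wilf equivalent patterns are strongly c-Wilf equivalent.*

This is Conjecture 1 of Elizalde's survey [E2], and it is stated as open in [DE, LS, AE1, R].

### Previous results

The conjecture holds for patterns of length at most 6, which have been classified [N, EN].

It also holds for *non-overlapping* patterns, those for which two occurrences share at most one entry (Mendes and Remmel [MR], Elizalde [E1]). These make up about 36.4% of long patterns [B]. For this class, Dwyer and Elizalde [DE] extended the conclusion to the positions of the occurrences, Lee and Sah [LS] completed the classification, and Rastegar [R] proved the analogue for words.

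Auli and Elizalde [AE1, Conjecture 2.3] made the same conjecture for consecutive patterns in *inversion sequences*, the integer sequences $e_1\dots e_n$ with $0\le e_i<i$. They verified it for patterns of length at most 4. They also showed that it fails for patterns of relations, which encode sets of patterns [AE2]. To my knowledge, no counterexample for single consecutive patterns was known in either setting.

### New results

**Theorem 1.** *Let $\sigma,\tau\in\mathfrak S_{37}$ be*
$$\begin{aligned}
\sigma={}&(30,25,18,11,5,6,2,1,4,10,17,24,\\
&\ \ 34,31,26,19,12,13,7,3,9,16,23,29,\\
&\ \ 36,35,32,27,20,21,14,8,15,22,28,33,\ 37),\\[4pt]
\tau={}&(30,25,19,11,5,1,2,3,4,10,18,24,\\
&\ \ 34,31,26,20,12,6,7,8,9,17,23,29,\\
&\ \ 36,35,32,27,21,13,14,15,16,22,28,33,\ 37).
\end{aligned}$$
*Then $a_{n,0}(\sigma)=a_{n,0}(\tau)$ for every $n$. We have $A_n^\sigma=A_n^\tau$ for $n\le 96$, but*
$$A_{97}^\tau(u)-A_{97}^\sigma(u)=\binom{74}{35}\,u\,(u-1)^3 .$$
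*Hence Nakamura's conjecture is false.*

The conjecture cannot be repaired by assuming agreement up to a bounded number of occurrences.

**Theorem 2.** *Let $K\ge0$, $s\ge1$ and $q=K+3$. For every*
$$m\ge 2q(q+1)s+3q^2-3q+1$$
*there are $2^s$ patterns of length $m$, no two strongly c-Wilf equivalent, that have the same $a_{n,k}$ for all $n$ and all $k\le K$.*

*In particular, for every $m\ge43$, some c-Wilf class in $\mathfrak S_m$ contains at least $2^{\lfloor (m-19)/24\rfloor}$ strong classes.*

**Theorem 3.** *The patterns $\sigma,\tau$ are avoided by equally many words of each length over each finite ordered alphabet, but are not strongly equivalent in words. Their reversals are Wilf equivalent but not strongly Wilf equivalent in inversion sequences. Hence the conjecture of Auli and Elizalde is false.*

### Method

Ehrenborg and Jung [EJ], extending Ehrenborg, Kitaev and Perry [EKP], attach a weight to each consecutive pattern and express the weighted sum over permutations through an integral operator. Let $\chi(x)=u$ if $\operatorname{st}(x)=\pi$, and $\chi(x)=1$ otherwise. Their operator on $L^2([0,1]^{m-1})$ is
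$$(T_{\pi,u}f)(x_1,\dots,x_{m-1})=\int_0^1\chi(x_0,\dots,x_{m-1})\,f(x_0,\dots,x_{m-2})\,dx_0 .$$
It satisfies
$$\frac{A_n^\pi(u)}{n!}=\int_{[0,1]^n}\prod_{i=1}^{n-m+1}\chi(x_i,\dots,x_{i+m-1})\,dx=\langle T_{\pi,u}^{\,n-m+1}1,1\rangle, \tag{1}$$
where the second equality holds for $n\ge m-1$.

For weights that depend only on descents, they reduce the operator to an integral operator in one variable, and they find a special weight at which it degenerates. For our family of single patterns, a rigidity lemma reduces the cluster expansion to an operator that is also in one variable. At $u=0$, our one-variable operator loses its dependence on some parameters of the pattern. This produces the counterexamples, and it is visible in the spectrum.

**Theorem 4.** *The operators $T_{\sigma,0}$ and $T_{\tau,0}$ have the same nonzero spectrum. For every real $u>1$, the spectral radius of $T_{\tau,u}$ is strictly larger than that of $T_{\sigma,u}$, and $A_n^\tau(u)/A_n^\sigma(u)$ grows exponentially.*

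We also use the cluster expansion of Goulden and Jackson [GJ], developed for permutations in [DK, EN, N]. The cancellation at $u=0$ is the one familiar from monotone patterns [DB, EN]. Totally ordered clusters appear in the chain patterns of [EN], and integrals for chains glued at one entry appear in [LS]. The new ingredient is a family in which long overlaps force a total order while short overlaps do not.

## 2. A rigid family of patterns

Fix integers $q\ge3$ and $p>r\ge1$, and put $m=qp+r$. Theorem 1 needs only $(p,q,r)=(12,3,1)$.

A *profile* is an integer sequence $d=(d_0,\dots,d_{p-1})$ such that

- $d_j=0$ for $j<r$, and $d_j\ge1$ for $j\ge r$;
- $|d_{j+1}-d_j|\le1$ for $0\le j<p-1$;
- $d_{p-1}\le2$.

Define a sequence $(y_i)_{i\in\mathbb Z}$ by
$$y_{bp+j}=(b-d_j)p+j\qquad(b\in\mathbb Z,\ 0\le j<p).$$
It takes every integer value exactly once, and $y_{i+p}=y_i+p$. Let $I(a,b)$ be the integer interval $[ap,\ bp+r-1]$, and define
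$$\sigma_d=\operatorname{st}\big(y|_{I(0,q)}\big)\in\mathfrak S_m,\qquad \alpha_N(d)=\sum_{j=0}^{p-1}\min(N,d_j).$$
We write $\alpha_N$ when $d$ is understood.

**Lemma 5.** *Let $N\ge1$.*

*(a) The left-to-right maxima of $y|_{I(0,N)}$ are at exactly the positions whose residue modulo $p$ is less than $r$. Its last $r$ entries are its $r$ largest, in increasing order.*

*(b) Its first $r$ entries have ranks $\alpha_N+1,\dots,\alpha_N+r$, in this order.*

*(c) If two different occurrences of $\sigma_d$ share more than $r$ entries, their starting positions differ by one of $p,2p,\dots,(q-1)p$.*

*Proof.* We have $y_i\le i$, with equality exactly when the residue of $i$ is less than $r$. For $j\ge r$ we have $y_{bp+j}<bp=y_{bp}$. This gives (a).

The first $r$ entries are $0,\dots,r-1$. The negative entries are the $y_{bp+j}$ with $0\le b<\min(N,d_j)$. This gives (b).

For (c), suppose the occurrences share $\ell>r$ entries. The shared string is a suffix of the first occurrence, so by (a) its last $r$ entries are left-to-right maxima of the string. It is also a prefix of the second occurrence. By (a) again, the $r$ consecutive integers $\ell-r,\dots,\ell-1$ all have residue less than $r$. Since $p>r$, this forces $\ell\equiv r\pmod p$. Thus the shift $m-\ell$ is a positive multiple of $p$ smaller than $qp$. ∎

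**Lemma 6 (rigidity).** *Let $0=b_1<\dots<b_k=N-q$ be integers with $b_{h+1}-b_h\le q-1$ for all $h<k$. A real sequence $x$ indexed by $I(0,N)$ has occurrences of $\sigma_d$ starting at all of $b_1p,\dots,b_kp$ if and only if it is order-isomorphic to $y|_{I(0,N)}$.*

*Proof.* The "if" direction follows from $y_{i+p}=y_i+p$.

For the converse, call $[bp,(b+1)p-1]$ *block* $b$, and let $\operatorname{pos}(v)$ be the position of the value $v$ in $y$. Then $\operatorname{pos}(bp+j)$ lies in block $b+d_j$. The profile conditions therefore give:

$(*)$ For every $v\in\mathbb Z$, the positions $\operatorname{pos}(v)$ and $\operatorname{pos}(v+1)$ lie in equal or adjacent blocks.

For $v=bp+p-1$, the two blocks are $b+d_{p-1}$ and $b+1$, and we use $d_{p-1}\in\{1,2\}$.

Let $i,i'\in I(0,N)$ be such that $y_i<y_{i'}$ and no entry of $y|_{I(0,N)}$ lies strictly between these values. By transitivity, it suffices to prove $x_i<x_{i'}$.

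We claim that $i$ and $i'$ lie in equal or adjacent blocks. If $y_{i'}=y_i+1$, this is $(*)$. Otherwise consider the walk
$$i=\operatorname{pos}(y_i),\ \operatorname{pos}(y_i+1),\ \dots,\ \operatorname{pos}(y_{i'})=i'.$$
Its interior points are outside $I(0,N)$, so each is in a block numbered at most $-1$ or at least $N$. By $(*)$, they are all on the same side. If they are on the left, $(*)$ puts both $i$ and $i'$ in block $0$. If they are on the right, it puts each in block $N-1$ or $N$. This proves the claim.

It follows that $i,i'\in I(b,b+2)$ for some $0\le b\le N-2$. Take the largest $h$ with $b_h\le b$. If $h=k$, then $b+2\le N=b_h+q$. If $h<k$, then $b+2\le b_{h+1}+1\le b_h+q$. In both cases $i$ and $i'$ lie in $I(b_h,b_h+q)$. On that interval both $x$ and $y$ form occurrences of $\sigma_d$, so $x_i<x_{i'}$. ∎

## 3. Reduction to an operator in one variable

Put $t=u-1$. A *window* is an interval of $m$ positions. A sequence *realizes* a set $S$ of windows if it has an occurrence of $\sigma_d$ on each window of $S$; further occurrences are allowed. Expanding each factor $\chi=1+t\,\mathbf 1[\operatorname{st}=\sigma_d]$ in (1) gives
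$$\frac{A_n(u)}{n!}=\sum_S t^{|S|}\operatorname{vol}\{x\in[0,1]^n: x\text{ realizes }S\}. \tag{2}$$

A *cluster* on an interval is a nonempty set of windows whose union is that interval and in which successive windows intersect. Let $c_n/n!$ be the part of (2) coming from clusters on $[1,n]$. Then $c_n\in\mathbb Z[u]$, with $c_n=0$ for $n<m$ and $c_m=t$. Put $R(z)=\sum_n c_nz^n/n!$.

Every set of windows splits uniquely into clusters on disjoint intervals and uncovered positions, and the volume in (2) factors accordingly. This gives the usual cluster formula
$$\sum_{n\ge0}A_n(u)\frac{z^n}{n!}=\frac1{1-z-R(z)}. \tag{3}$$

Break a realizable cluster wherever two successive windows share at most $r$ positions, and call the pieces *runs*. By Lemma 5(c), the shifts between successive windows of a run lie in $\{p,\dots,(q-1)p\}$. So a run covers $Np+r$ positions for some $N\ge q$, which we call its *size*.

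By Lemma 6, all runs of size $N$ on a given interval impose the same condition on a sequence. We may therefore combine them into one term, with total weight $w_N(u)=\sum t^{|S|}$. These weights have the generating function
$$\sum_{N\ge q}w_N(u)\,\xi^N=\frac{t\,\xi^q}{1-t(\xi+\dots+\xi^{q-1})}=\frac{t\,\xi^q(1-\xi)}{1-u\xi+t\xi^q}. \tag{4}$$

Let $\beta_N=Np+r-1-\alpha_N$, and define
$$(V_Nf)(z)=\int_0^z\frac{x^{\alpha_N}}{\alpha_N!}\,\frac{(z-x)^{\beta_N}}{\beta_N!}\,f(x)\,dx .$$

**Proposition 7.** *As formal power series in $z$,*
$$R=\Big(\sum_{N\ge q}w_N(u)V_N\Big)\big(1+R'+R''+\dots+R^{(r)}\big). \tag{5}$$
*Equivalently, with $g_a=\mathbf 1[a=0]+c_{a+1}+\dots+c_{a+r}$,*
$$c_n=\sum_{\substack{N\ge q,\ a\ge0\\ a+Np+r=n}}w_N(u)\binom{a+\alpha_N}{a}\,g_a . \tag{6}$$

*Proof.* First, in every realization of a cluster, the last $r$ entries are the $r$ largest and are increasing. For a single run this follows from Lemmas 5(a) and 6. Suppose a run is appended to a cluster with this property, sharing $\ell\le r$ entries with it. All entries before the new run are then smaller than its first entry, so the property persists.

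By scaling, $c_nz^n/n!$ is the weighted volume of the realizations in $[0,z]^n$ of clusters on $[1,n]$. Suppose the last run has size $N$, and fix its first entry $x$. By Lemmas 5(b) and 6, a specified $\alpha_N$ of its other entries lie in $[0,x]$ in a specified order. The remaining $\beta_N$ lie in $[x,z]$ in a specified order. These entries contribute the kernel of $V_N$.

If there is no earlier run, the remaining factor is $1$. Otherwise the earlier runs form an arbitrary cluster on some number $L$ of positions, sharing $\ell\in\{1,\dots,r\}$ positions with the last run. The shared entries are already increasing and begin with $x$. By the first paragraph, the other $L-\ell$ entries lie in $[0,x]$, and their allowed orderings correspond bijectively to the permutations in $\mathfrak S_L$ that realize the earlier cluster. Their weighted volume is thus $c_Lx^{L-\ell}/(L-\ell)!$. Summing over $L$ gives $R^{(\ell)}(x)$, which proves (5).

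The beta integral gives
$$V_N\frac{x^a}{a!}=\binom{a+\alpha_N}{a}\frac{z^{a+Np+r}}{(a+Np+r)!},$$
and (6) follows by comparing coefficients. ∎

The right side of (6) involves only $c_L$ with $L<n$. So (6) determines all the $c_n$, and the profile enters only through the numbers $\alpha_N$.

**Lemma 8.** *Let $N\ge q$.*

*(a) $w_N(0)\ne0$ if and only if $N\equiv0$ or $1\pmod q$.*

*(b) If $N\equiv-1\pmod q$, then $u^{q-2}$ divides $w_N(u)$.*

*(c) $w_N(u)>0$ for $u>1$.*

*Proof.* At $u=0$, the series (4) equals $-\xi^q(1-\xi)/(1-\xi^q)$. This gives (a).

For (b), expand $1/(1-u\xi+t\xi^q)$ as an integer combination of terms $(u\xi)^a(t\xi^q)^b$. A term contributing to $w_N$ has $a\equiv N$ or $N-1\pmod q$, and hence $a\ge q-2$.

Part (c) follows from the first expression in (4). ∎

## 4. Proofs of Theorems 1 and 2

We can classify the family completely at every weight.

**Proposition 9.** *Let $d,d'$ be profiles with the same $p,q,r$, and let $u\in\mathbb C$. Then $A_n^{\sigma_d}(u)=A_n^{\sigma_{d'}}(u)$ for all $n$ if and only if*
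$$\alpha_N(d)=\alpha_N(d')\quad\text{for every }N\ge q\text{ with }w_N(u)\ne0 .$$
*If this condition first fails at $N=M$, then the two sequences first differ at $n_0=(M+q)p+r$, where*
$$A_{n_0}^{\sigma_{d'}}(u)-A_{n_0}^{\sigma_d}(u)=t\,w_M(u)\left[\binom{qp+\alpha_M(d')}{qp}-\binom{qp+\alpha_M(d)}{qp}\right]. \tag{7}$$

*Proof.* If the condition holds, the two recurrences (6) are identical, and (3) gives the equality.

Suppose it first fails at $M$. Since $w_M(u)\ne0$, we have $t\ne0$. For both profiles,
$$g_0=1,\qquad g_a=0\ \ (0<a<qp),\qquad g_{qp}=t .$$
In particular, terms of (6) with $a<qp$ do not depend on the profile.

For $n<n_0$, every term with $N\ge M$ has $a<qp$. The terms with $N<M$ agree by induction on $n$ and the choice of $M$. So the two sequences $c_n$ agree for $n<n_0$.

At $n=n_0$, the only term that differs has $N=M$ and $a=qp$. The difference is the right side of (7). It is nonzero because $\binom{qp+\alpha}{qp}$ is strictly increasing in $\alpha$. By (3), the sequences $A_n(u)$ first differ at the same index and by the same amount. ∎

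Combining this with Lemma 8 gives the following.

**Corollary 10.** *The patterns $\sigma_d$ and $\sigma_{d'}$ are strongly c-Wilf equivalent if and only if $\alpha_N(d)=\alpha_N(d')$ for all $N\ge q$. They are c-Wilf equivalent if and only if this holds for all $N\ge q$ with $N\equiv0,1\pmod q$.*

### Proof of Theorem 1

Take $(p,q,r)=(12,3,1)$ and the profiles
$$d=(0,1,2,3,4,4,5,6,5,4,3,2),\qquad d'=(0,1,2,3,4,5,5,5,5,4,3,2).$$
Standardizing $y_0,\dots,y_{36}$ gives $\sigma_d=\sigma$ and $\sigma_{d'}=\tau$. The parameters are:

| $N$ | 3 | 4 | 5 | $\ge6$ |
|---|---|---|---|---|
| $\alpha_N(d)$ | 29 | 35 | 38 | 39 |
| $\alpha_N(d')$ | 29 | 35 | 39 | 39 |

They differ only at $N=5$, and $w_5=t^2+t^3=u(u-1)^2$ vanishes at $u=0$. By Proposition 9, the patterns are c-Wilf equivalent.

For $u\ne0,1$, Proposition 9 applies with $M=5$. The first difference is at $n_0=97$ and equals
$$u(u-1)^3\left[\binom{75}{36}-\binom{74}{36}\right]=\binom{74}{35}u(u-1)^3 .$$
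Since the $A_n$ are polynomials, the stated identities hold for all $u$. ∎

### Proof of Theorem 2

Write $m=qp+r$ with $1\le r\le q$, and put $D=(s+1)q$. The bound on $m$ gives $p\ge2(q+1)s+3q-3$. Hence
$$\nu:=p-r-(2D-3+2s)\ge0 .$$
Start with the following sequence of length $p-2s$:
$$\underbrace{0,\dots,0}_{r},\ \underbrace{1,\dots,1}_{\nu+1},\ 2,3,\dots,D-1\ \Big|\ D-1,\dots,3,2 .$$
For $i=1,\dots,s$, let $N_i=(i+1)q-1$ and choose one of the two pairs
$$(N_i,N_i)\qquad\text{or}\qquad(N_i-1,\ N_i+1).$$
Insert the $2s$ chosen numbers to the left of the bar, keeping that part weakly increasing. All inserted numbers lie in $[2,D]$, so each of the $2^s$ choices gives a profile of length $p$.

We have
$$2\min(N,N_i)-\min(N,N_i-1)-\min(N,N_i+1)=\mathbf 1[N=N_i].$$
So the $i$th choice changes $\alpha_{N_i}$ and no other $\alpha_N$. By Corollary 10, no two of the resulting patterns are strongly c-Wilf equivalent.

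By Lemma 8(b), each $w_{N_i}$ is divisible by $u^{q-2}=u^{K+1}$. The recurrence (6) is therefore the same modulo $u^{K+1}$ for all $2^s$ profiles. So the polynomials $c_n$ agree modulo $u^{K+1}$, and by (3) so do the polynomials $A_n$. This means that the numbers $a_{n,k}$ agree for $k\le K$.

For $K=0$ the bound reads $m\ge24s+19$, which gives the last assertion. ∎

## 5. Words and inversion sequences

*Proof of Theorem 3.* Here $(p,q,r)=(12,3,1)$. Lemmas 5(c) and 6 do not require the ambient sequence to have distinct entries, so the decomposition into runs applies to words.

For $n\ge2$, let $C_n(u;h)$ be the sum, over clusters $S$ on $[1,n]$, of $t^{|S|}$ times the number of words over $\{0,\dots,h-1\}$ that realize $S$. Put $C_1(u;h)=h$. Expanding as in (2) gives
$$\sum_{\text{words of length }n}u^{\#\text{occurrences}}=\sum_{\mathcal P}\prod_{B\in\mathcal P}C_{|B|}(u;h), \tag{8}$$
where $\mathcal P$ runs over the partitions of $[1,n]$ into intervals.

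For the reversed pattern, the first letter of a realized cluster is its largest. On the interval $B$ of such a cluster, the conditions $e_i<i$ therefore say exactly that all letters are less than $\min B$. Hence, counting occurrences of the reversed pattern,
$$\sum_{\text{inversion sequences of length }n}u^{\#\text{occurrences}}=\sum_{\mathcal P}\prod_{B\in\mathcal P}C_{|B|}(u;\min B). \tag{9}$$

The clusters with run sizes $(N_1,\dots,N_k)$ have total weight $w_{N_1}\cdots w_{N_k}$. Successive runs share one letter. By Lemmas 5 and 6, the number of realizing words with last letter $v$ is $(\widetilde V_{N_k}\cdots\widetilde V_{N_1}1)(v)$, where
$$(\widetilde V_Nf)(v)=\sum_{0\le x<v}\binom{x}{\alpha_N}\binom{v-x-1}{\beta_N-1}f(x).$$
Only $\widetilde V_5$ differs between $\sigma$ and $\tau$, and $w_5(0)=0$. So $C_n^\sigma(0;h)=C_n^\tau(0;h)$ for all $n$ and $h$. Equations (8) and (9) give both avoidance statements.

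To distinguish the distributions, work modulo $t^4$. Since $(\widetilde V_N1)(v)=\binom v{Np}$ does not depend on $\alpha_N$, a difference requires $N_i=5$ for some $i\ge2$. We have $w_3=t$, and $t^2$ divides $w_N$ for $N\ge4$. So the only such list of sizes whose weight is not divisible by $t^4$ is $(3,5)$, with weight $t^3+t^4$.

For this list, choose the 61 letters $v_1<\dots<v_{61}$ of the second run. Its first letter is $v_{39}$ for $\sigma$ and $v_{40}$ for $\tau$. The other 36 letters of the first run form an arbitrary set below that letter. Thus
$$C_n^\tau(u;h)-C_n^\sigma(u;h)\equiv\mathbf 1[n=97]\,\Delta(h)\,t^3\pmod{t^4},$$
where
$$\Delta(h)=\sum_{0\le v_1<\dots<v_{61}<h}\left[\binom{v_{40}}{36}-\binom{v_{39}}{36}\right].$$
We have $\Delta(h)=0$ for $h\le60$, and $\Delta(61)=\binom{39}{36}-\binom{38}{36}>0$.

Every $C_n$ with $n\ge2$ is divisible by $t$. For $n=97$ and $h=61$, the two sums (8) therefore differ by $\Delta(61)t^3$ modulo $t^4$.

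For $n=157$, the two sums (9) differ by $60!\,\Delta(61)t^3$ modulo $t^4$. The only contribution comes from the partition into 60 singletons and the interval $[61,157]$. So neither equivalence is strong. ∎

## 6. The spectrum

As in [EJ], the one-variable problem yields an equation for the whole nonzero spectrum.

**Proposition 11.** *Let $u$ be real and $T=T_{\sigma_d,u}$. Then $\omega(z)=1-z-R(z)$ is entire, and the nonzero spectrum of $T$ is $\{1/z:\omega(z)=0\}$.*

*Proof.* The pattern ends with its maximum, so in a realized cluster the last entries of successive windows increase. A cluster on $n$ positions has at least $n/m$ windows, so its realizations have volume at most $1/\lceil n/m\rceil!$. Also $\sum_S|t|^{|S|}\le(1+|t|)^n$. Therefore
$$\frac{|c_n|}{n!}\le\frac{(1+|t|)^n}{\lceil n/m\rceil!}, \tag{10}$$
and $\omega$ is entire.

Put $\mu=m-1$. The operator $T^\mu$ has a bounded kernel, so it is compact. Thus the nonzero spectrum of $T$ consists of isolated eigenvalues, and their eigenfunctions are bounded. By (1) and (3),
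$$\omega(z)\Big(\sum_{n<\mu}z^n+z^\mu\big\langle(1-zT)^{-1}1,1\big\rangle\Big)=1$$
near $0$. This identity continues to the connected open set on which $1-zT$ is invertible. So if $\omega(z)=0$, then $1/z$ is in the spectrum.

Conversely, suppose $\varphi=zT\varphi$ with $\varphi\ne0$, and put $\gamma=\int\varphi$. For bounded $\psi$ and $n>\mu$,
$$\int\varphi\psi=z^n\int_{[0,1]^{n+\mu}}\varphi(x_1,\dots,x_\mu)\prod_{i=1}^n\chi(x_i,\dots,x_{i+\mu})\ \psi(x_{n+1},\dots,x_{n+\mu})\,dx .$$
Expand over sets $S$ of windows. Call $j$ a *cut* of $S$ if no window of $S$ contains both $j$ and $j+1$.

A set with no cut in $[\mu,n]$ contains a cluster on at least $n-\mu$ positions. By the estimate used for (10), such sets contribute $o(1)$ in total absolute value as $n\to\infty$.

Group the other sets by their largest cut $j\in[\mu,n]$. Within a group, the windows inside $[1,j]$ are unrestricted. The sum of integrals therefore factors at $j$, with left factor
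$$\int T^{j-\mu}\varphi=z^{\mu-j}\gamma .$$
If $\gamma=0$, it follows that $\int\varphi\psi=0$ for every bounded $\psi$, a contradiction. So $\gamma\ne0$.

Now take $\psi=1$, and group instead by the largest cut $j\in[\mu,n+\mu-1]$. With $L=n+\mu-j$, the right factor is $1$ for $L=1$ and $c_L/L!$ for $L\ge2$. Letting $n\to\infty$ gives $\gamma=\gamma\,(z+R(z))$. Hence $\omega(z)=0$. ∎

*Proof of Theorem 4.* At $u=0$ the two patterns have the same $\omega$, so Proposition 11 gives the first assertion.

Let $u>1$. All $w_N(u)$ are positive, and $\alpha_N(d)\le\alpha_N(d')$ for all $N\ge3$. By (6), $0\le c_n^\sigma\le c_n^\tau$ for all $n$, and the second inequality is strict at $n=97$. So the unique positive solutions of $z+R(z)=1$ satisfy $z_\tau<z_\sigma$.

The series $z+R(z)$ has nonnegative coefficients and a positive linear term. Its positive solution is therefore a simple zero of $\omega$, and is the only zero of smallest modulus. By Proposition 11, the spectral radii are $1/z_\sigma<1/z_\tau$. By (3), for $\pi\in\{\sigma,\tau\}$ we have $A_n^\pi(u)/n!\sim\kappa_\pi z_\pi^{-n}$ with $\kappa_\pi>0$. Hence $A_n^\tau(u)/A_n^\sigma(u)$ grows exponentially. ∎

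The length 37 is not claimed to be minimal. By Theorem 1 and the classification of short patterns, the least length at which Nakamura's conjecture fails lies between 7 and 37.

## References

[AE1] J. S. Auli and S. Elizalde, Consecutive patterns in inversion sequences, *Discrete Math. Theor. Comput. Sci.* 21(2) (2019). arXiv:1904.02694.

[AE2] J. S. Auli and S. Elizalde, Consecutive patterns in inversion sequences II: avoiding patterns of relations, *J. Integer Seq.* 22 (2019). arXiv:1906.07365.

[B] M. Bóna, Non-overlapping permutation patterns, *Pure Math. Appl.* 22 (2011).

[DB] F. N. David and D. E. Barton, *Combinatorial Chance*, 1962.

[DE] T. Dwyer and S. Elizalde, Wilf equivalence relations for consecutive patterns, *Adv. Appl. Math.* 99 (2018). arXiv:1801.08262.

[DK] V. Dotsenko and A. Khoroshkin, Shuffle algebras, homology, and consecutive pattern avoidance, *Algebra Number Theory* 7 (2013). arXiv:1109.2690.

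[E1] S. Elizalde, The most and the least avoided consecutive patterns, *Proc. London Math. Soc.* 106 (2013). arXiv:1203.1636.

[E2] S. Elizalde, A survey of consecutive patterns in permutations. arXiv:1504.07265.

[EJ] R. Ehrenborg and J. Jung, Descent pattern avoidance. arXiv version, December 2013.

[EKP] R. Ehrenborg, S. Kitaev and P. Perry, A spectral approach to consecutive pattern-avoiding permutations, *J. Comb.* 2 (2011).

[EN] S. Elizalde and M. Noy, Clusters, generating functions and asymptotics for consecutive patterns in permutations, *Adv. Appl. Math.* 49 (2012). arXiv:1210.6061.

[GJ] I. P. Goulden and D. M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, *J. London Math. Soc.* 20 (1979).

[LS] M. Lee and A. Sah, Constraining strong c-Wilf equivalence using cluster poset asymptotics. arXiv:1807.04921.

[MR] A. Mendes and J. Remmel, Permutations and words counted by consecutive patterns, *Adv. Appl. Math.* 37 (2006).

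[N] B. Nakamura, Computational approaches to consecutive pattern avoidance in permutations, *Pure Math. Appl.* 22 (2011).

[R] R. Rastegar, Consecutive pattern containment and c-Wilf equivalence. arXiv:2304.14733.
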